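\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\G}{{\mathcal G}}
\newcommand{\Z}{\mathbb{Z}}

\title[Explicit representations by $S$-units]{An explicit representation of finite graphs as difference graphs of $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C25, 05C62, 11A05}

\keywords{Arithmetic graphs, $S$-units, representability, induced subgraphs of cubes}

\begin{document}

\begin{abstract}
For a finite non-empty set $S$ of primes and a set $A$ of $S$-integers, let $\G_S(A)$ be the graph on $A$ in which two numbers are joined when their difference is an $S$-unit. Gy\H{o}ry, Hajdu and Tijdeman proved that every finite graph has the form $\G_S(A)$ for infinitely many $S$.

We prove this in a few lines by writing down $A$ and $S$. For all graphs of order $n$ one may take as $A$ the values of $Nx^2+x$ at $x=1,2,4,\dots,2^{n-1}$, where $N$ is a large factorial. Neither induction nor the Chinese Remainder Theorem is needed. We also give a short proof, free of $S$-unit equations, of their description of the graphs which are representable with every $S$.
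\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite non-empty set of primes. Write $\Z_S$ for the ring obtained from $\Z$ by inverting the primes of $S$, and $\Z_S^*$ for its unit group, the group of $S$-units. To a set $A\subseteq\Z_S$ one attaches the graph $\G_S(A)$ on $A$ whose edges are the pairs $\{a,b\}$ satisfying
$$
a-b\in\Z_S^*.
$$
Such graphs go back to Gy\H{o}ry, who applied them to a variety of Diophantine problems; see \cite{gy1980}, \cite{gy2008}. Their cycles and subgraphs were examined by Ruzsa \cite{ruzsa} and by \'Custi\'c, Hajdu, Kreso and Tijdeman \cite{chkt}.

Gy\H{o}ry, Hajdu and Tijdeman \cite{ght} showed that each finite graph occurs as $\G_S(A)$ for infinitely many $S$. They add the vertices one at a time. At every step they select auxiliary primes, solve a system of congruences, enlarge $S$, and check that no unwanted edge has appeared among the earlier vertices. A further argument produces infinitely many $S$. In the same paper they characterized, in terms of cubes, the graphs which occur for all $S$.

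The closest earlier result is due to Erd\H{o}s and Evans \cite{ee}: the vertices of any finite graph can be labelled by distinct residues to some modulus $Q$ so that two vertices are adjacent precisely when their labels differ by a number prime to $Q$. For a sharp bound on $Q$ see Narayan \cite{nar}. The first theorem of \cite{ght} can be derived from this, by letting $S$ contain the prime factors of the differences along the edges and no prime factor of $Q$. That derivation, however, leaves the whole construction of the labels to \cite{ee}.

In this note the labels are given by a formula which depends only on the order of the graph. Section \ref{s2} contains this formula, and Section \ref{s3} concerns the graphs which occur for all $S$. The proofs follow in Sections \ref{s4} and \ref{s5}. They are independent of each other and use no result from the papers above. The finiteness theorems in Sections 3 and 5 of \cite{ght} are not considered here.

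Two known ideas enter the main proof. One is to place the vertices on a set with distinct pairwise sums (a Sidon set), as Babai and S\'os \cite{bs} did to embed graphs in Cayley graphs. The other is the pairwise coprimality of the numbers $s\cdot m!+1$ $(1\leq s\leq m)$, familiar from G\"odel's coding of finite sequences \cite{god}. Our contribution is to link them by a quadratic polynomial, which turns the sum of two vertices into a factor of the difference of their labels.

\section{Representability of arbitrary graphs}
\label{s2}

All graphs are finite and simple, and $|G|$ is the order of $G$. As in \cite{ght}, we call $G$ {\sl representable with} $S$ if it is isomorphic to $\G_S(A)$ for some $A\subseteq\Z_S$. Our main purpose is a simple proof of the following result, Theorem 2.1 of \cite{ght}.

\begin{theorem}
\label{main}
Every finite graph is representable with infinitely many finite sets $S$ of primes.
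\end{theorem}

We obtain it in an explicit form.

\begin{theorem}
\label{explicit}
Let $G$ be a graph with vertex set $V=\{1,2,4,\dots,2^{n-1}\}$ and edge set $E$. Let $N=m!$ with $m\geq 2^n$, and let $S$ be the set of prime factors of
$$
P=N\prod_{\{u,v\}\in E}\bigl(N(u+v)+1\bigr).
$$
Then $f(x)=Nx^2+x$ is an isomorphism from $G$ onto $\G_S(f(V))$.
\end{theorem}

\section{Representability with every set of primes}
\label{s3}

Two subsets of $\Z_S$ are {\sl $S$-equivalent} if one is the image of the other under a map $x\mapsto ux+b$ with $u\in\Z_S^*$, $b\in\Z_S$. If the sets representing $G$ fall into infinitely many classes, then $G$ is {\sl infinitely representable with} $S$. The cube $Q_r$ is the graph on $\{0,1\}^r$ in which words at Hamming distance $1$ are joined.

\begin{theorem}
\label{cube}
For a graph $G$ the following are equivalent.

\vskip.2truecm

\noindent
{\rm i)} $G$ is representable with every $S$.

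\noindent
{\rm ii)} $G$ is representable with $\{p\}$ for some prime $p$ exceeding the order of each component of $G$.

\noindent
{\rm iii)} $G$ is isomorphic to an induced subgraph of some $Q_r$.

\vskip.2truecm

\noindent
If these conditions hold and $|G|\geq 3$, then $G$ is infinitely representable with every $S$.
\end{theorem}

The equivalence of i) and iii) is Theorem 6.1 of \cite{ght}, with ``cubical'' understood as in the proof given there, that is, in the sense of iii). The definition printed in \cite{ght} also admits subgraphs which are not induced. With that reading the equivalence fails; see Remark 3.

Theorem \ref{cube} also contains Theorem 4.1 and Corollary 4.2 of \cite{ght}, because a prime greater than twice the number of edges is greater than the order of each component.

\section{Proofs of the results of Section \ref{s2}}
\label{s4}

\begin{proof}[Proof of Theorem \ref{explicit}]
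For distinct $x,y\in V$ we have
$$
f(x)-f(y)=(x-y)\bigl(N(x+y)+1\bigr)\neq 0.
$$
If $\{x,y\}\in E$, then this number divides $P$, since $x-y$ divides $N$. So it is an $S$-unit.

If $\{x,y\}\notin E$, take a prime factor $q$ of $N(x+y)+1$. Then $q\nmid N$, and for every $\{u,v\}\in E$
$$
N(u+v)+1\equiv N(u+v-x-y)\pmod q.
$$
Binary expansions being unique, we have $0<|u+v-x-y|<2^n$. Hence the right hand side divides $N^2$, and is not a multiple of $q$. Thus $q\nmid P$. As $q$ divides $f(x)-f(y)$, this difference is not an $S$-unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Name the vertices $1,2,4,\dots,2^{n-1}$ and apply Theorem \ref{explicit}. The set $S$ contains all primes up to $m$, and $m$ can be taken arbitrarily large.
\end{proof}

\noindent{\bf Remark 1.} If $G$ has an edge, one even gets infinitely many sets in which every prime is used. Indeed, $S$ may be replaced by the subset of those primes which divide $f(u)-f(v)$ for some edge $\{u,v\}$. This subset contains the prime factors of $N(u+v)+1$, and they exceed $m$.

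\vskip.2truecm

\noindent{\bf Remark 2.} The same labels prove the theorem of Erd\H{o}s and Evans. By the above congruence argument, the numbers $Ns+1$ $(1\leq s\leq 2^n)$ are prime to $N$ and to each other. Let $Q$ be the product of $2^nN+1$ and of the numbers $N(x+y)+1$ belonging to the non-edges $\{x,y\}$. Then $f(x)-f(y)$ is prime to $Q$ exactly for the edges, and the factor $2^nN+1$ keeps the labels distinct modulo $Q$.

\section{Proofs of the results of Section \ref{s3}}
\label{s5}

The proof in \cite{ght} passes through statements which are derived from the finiteness theorem for $S$-unit equations. We use the following lemma instead. Its proof adapts the classical Euclid-type argument, usually attributed to Schur, that the values of a non-constant integer polynomial have infinitely many prime factors.

\begin{lemma}
\label{lem}
Let $p\in S$, and let $F$ be a finite set of non-constant polynomials in $\Z[X]$ with constant term $\pm1$. Then for infinitely many positive powers $t$ of $p$, none of the numbers $g(t)$ $(g\in F)$ is zero or an $S$-unit.
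\end{lemma}

\begin{proof}
Since $g(p)\equiv\pm1\pmod p$ for $g\in F$, the integer
$$
M=\prod_{q\in S\setminus\{p\}}q\ \prod_{g\in F}|g(p)|
$$
is positive and prime to $p$. Put $t=p^{1+k\varphi(M)}$ with $k\geq 1$. By Euler's theorem $t\equiv p\pmod{pM}$, whence $g(t)\equiv g(p)\pmod{pM}$. So $g(t)/g(p)$ is an integer congruent to $1$ modulo every prime of $S$. For large $k$ its absolute value exceeds $1$, and then it has a prime factor outside $S$.
\end{proof}

The passage from a grid to a cube and the labelling of a cube by sums of powers, both used below, occur already in \cite{ght}.

\begin{proof}[Proof of Theorem \ref{cube}]
Clearly i) implies ii).

\vskip.2truecm

Assume ii). If two graphs are induced subgraphs of cubes, which may be taken of equal dimension, then so is their disjoint union: append $00$ to the words of the first and $11$ to those of the second. Hence in proving iii) we may suppose that $G=\G_{\{p\}}(A)$ with $|A|<p$. After scaling by a power of $p$ and translating, $A\subseteq\{0,1,\dots,p^r-1\}$ for some $r$.

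We translate once more, in order to avoid carries in base $p$. Let $c=c_0+c_1p+\dots+c_{r-1}p^{r-1}$ with $0\leq c_i<p$. For $a\in A$ and $i<r$, the digit of $a+c$ at $p^i$ does not depend on $c_{i+1},\dots,c_{r-1}$. Given $c_0,\dots,c_{i-1}$, it equals $p-1$ for just one value of $c_i$. As $|A|<p$, we can choose $c_0,c_1,\dots$ in turn so that none of these digits equals $p-1$.

Now adding $p^i$ $(0\leq i<r)$ to an element of $A+c$ causes no carry. Therefore two elements of $A+c$, with digits $d_0,\dots,d_r$ and $d_0',\dots,d_r'$, are adjacent if and only if $\sum_i|d_i-d_i'|=1$. Replace each digit $d$ by $d$ ones followed by $p-1-d$ zeros. The sum becomes the Hamming distance of the resulting words, and iii) follows.

\vskip.2truecm

Assume iii), and fix $S$ and $p\in S$. To each vertex $\alpha\in\{0,1\}^r$ of $G$ attach the polynomial $f_\alpha=\sum_i\alpha_iX^i$. If $\alpha$ and $\beta$ are adjacent, then $f_\alpha-f_\beta=\pm X^j$ for some $j$. If they are distinct and non-adjacent, then $f_\alpha-f_\beta=X^jg$ with $g$ non-constant and $g(0)=\pm1$. Lemma \ref{lem}, applied to these $g$, gives infinitely many powers $t$ of $p$ for which the numbers $f_\alpha(t)$ are distinct and form a set $A_t$ representing $G$ with $S$. This proves i).

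Finally, let $\alpha,\beta,\gamma$ be distinct vertices of $G$. No three points of $\{0,1\}^r$ are collinear, so the rational function $(f_\beta-f_\alpha)/(f_\gamma-f_\alpha)$ is non-constant and takes each value only finitely often. Since $S$-equivalent sets have the same finite set of ratios of differences, each class contains $A_t$ for only finitely many $t$. Thus $G$ is infinitely representable with $S$.
\end{proof}

\noindent{\bf Remark 3.} The word ``induced'' cannot be dropped from iii). Let $G$ be $Q_3$ without the edge $\{000,001\}$; this graph was used in \cite{chkt} in answering a question of Ruzsa. Let $\psi$ embed $G$ in some $Q_r$. Every $4$-cycle of $Q_r$ is a parallelogram, so the four intact faces of $G$ give
$$
\psi(101)-\psi(100)=\psi(111)-\psi(110)=\psi(011)-\psi(010)=:w
$$
and
$$
\psi(00z)=\psi(10z)+\psi(01z)-\psi(11z)\qquad(z=0,1).
$$
Hence $\psi(001)-\psi(000)=w$, and the missing edge is present in $Q_r$. So $G$ is a subgraph of a cube, but by Theorem \ref{cube} it is not representable with $\{11\}$.

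\end{document}
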